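\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,textwidth=15.2cm,bottom=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Dynamic scaling and universality for fat-tailed data\\
in a coarsening model with local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time statistics of the lattice equation
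$\dot x=\Delta x^{-\beta}$, in which particles are deleted when they
vanish. For every $\beta>0$ and independent initial sizes whose tail
varies regularly with a sufficiently small exponent $\alpha$, we prove
that the configuration of surviving particles, rescaled by
$t^{1/(\beta+1)}$, converges in distribution. The limit depends only on
$\alpha$ and $\beta$, is the law of an exactly self-similar solution,
and is not a product measure. Regular variation is also necessary for
convergence to this limit.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In many growth processes, cells or clusters exchange mass with their
neighbors until the smaller ones disappear. The dynamic scaling
hypothesis asserts that such a system forgets almost everything about
its initial state, and that its statistics become independent of time
when sizes are measured in a suitable growing unit.

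In one dimension the hypothesis has been proved for several models that
possess a closed and explicitly solvable equation for the size
distribution. These include min-driven clustering \cite{CP,GM,MNP},
Smoluchowski's equation with solvable kernels \cite{MP}, and
hierarchical coalescence processes, which preserve the independence of
adjacent lengths \cite{FMRT}. One typically finds a one-parameter family
of self-similar profiles. All but one have a fat tail, and their domains
of attraction are described by regular variation.

In this paper we establish dynamic scaling for a model without such a
closed equation. The particle sizes $x_j$, $j\in\Z$, evolve by
\begin{equation}\label{eq:intro}
  \dot x_j=x_{j-1}^{-\beta}-2x_j^{-\beta}+x_{j+1}^{-\beta},
  \qquad\beta>0,
\end{equation}
and when a particle vanishes its two neighbors become adjacent. Helmers,
Niethammer and Vel\'azquez \cite{HNV} proposed \eqref{eq:intro} as a
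test case for the role of correlations in coarsening, and their
simulations indicate a self-similar size distribution on the scale
$t^{1/(\beta+1)}$. They proved existence of solutions and an upper
coarsening estimate. They also showed that nearly simultaneous
vanishings amplify perturbations so strongly that uniqueness can fail.
Eichenberg \cite{E} used the time-reversed equation to construct special
solutions that coarsen at the expected rate, and many others that stop
coarsening. For the related model with linear flux, Lazar and Pemantle
\cite{LP} proved that the Poisson law is self-similar and conjectured
convergence from other data. To our knowledge, convergence to
self-similar form has not been proved for \eqref{eq:intro} for any law
of independent initial sizes.

We consider independent and identically distributed initial sizes such
that $\PP(x_0(0)>y)$ varies regularly with index $-\alpha$, where
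$0<\alpha<\alpha_*(\beta)$. Our results are the following.
\begin{enumerate}
\item The fraction of particles alive at time $t$ is asymptotic to
  $c_\alpha\PP(x_0(0)>t^{1/(\beta+1)})$. The joint distribution of any
  number of consecutive sizes, divided by $t^{1/(\beta+1)}$, converges
  to a limit that depends only on $\alpha$ and $\beta$.
\item The limiting size profile attracts exactly those initial laws
  whose tail varies regularly with index $-\alpha$.
\item The limit is the law of a statistically self-similar solution.
\item The sizes are not independent in the limit, although they are
  independent initially.
\end{enumerate}
The first statement holds for every solution with the given data, and
the initial law may have atoms. The threshold $\alpha_*$ that we obtain
is small, so our data have infinite mean. Data with finite mean, such as
those simulated in \cite{HNV}, are not covered, and self-similarity for
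them remains open.

After rescaling, the limit $t\to\infty$ amounts to filling the gaps of a
configuration with more and more generations of ever smaller particles.
Their total mass is negligible. However, a cascade of vanishings from
small to large scales is precisely what causes non-uniqueness in
\cite{HNV}, and random data contain arbitrarily close ties. Our main
task is to show that, even along the worst route through the scales,
errors grow more slowly than the particles do.

The paper is arranged as follows. Section~\ref{sec:setup} contains the
setting, the main theorem and an outline of its proof. In
Section~\ref{sec:complexity} we define and estimate a measure of the
complexity of a finite random system, and in Section~\ref{sec:stability}
we show that it controls the amplification of errors. The theorem is
proved in Section~\ref{sec:selfsim}.

\section{Setup and dynamic scaling}\label{sec:setup}

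We abbreviate
\[
  a=\frac1{\beta+1},\qquad b=\frac{\beta}{\beta+1},
\]
and $C,c$ are positive constants that depend only on $\beta$ unless we
say otherwise. As in \cite{HNV}, a vanished particle keeps its index and
has size zero. Let $g_j=x_j^{-\beta}$ if $x_j>0$ and $g_j=0$ otherwise.
Let $\sigma_\pm(j)$ be the nearest living particles on either side of
$j$, and put $f_j=g_{\sigma_-(j)}+g_{\sigma_+(j)}$, where a missing
neighbor contributes zero. The equation then reads
\begin{equation}\label{eq:main}
  \dot x_j=(f_j-2g_j)\,\chi_{\{x_j>0\}} .
\end{equation}
It is invariant under $x(t)\mapsto\lambda^{-a}x(\lambda t)$.

\subsection{Notion of solution}

We use the solutions of \cite[Section 2.1]{HNV}, without requiring them
to be bounded in $j$.

\begin{definition}
A \emph{solution} on an interval of $\Z$ is a family of locally
absolutely continuous functions $x_j\colon[0,\infty)\to[0,\infty)$ such
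that $x_j$ is positive exactly on an interval $[0,\tau_j)$ with
$\tau_j\in(0,\infty]$, each $g_j$ is locally integrable, and
\eqref{eq:main} holds almost everywhere. A solution on a finite interval
is called an \emph{isolated system}.
\end{definition}

An isolated system exists and is unique for all positive data. It dies
out in finite time, since its total mass satisfies
$\dot m\le-2m^{-\beta}$. We will often use the quantities
\[
  u_j=\frac{x_j^{\beta+1}}{2(\beta+1)},\qquad h_j=u_j(0),\qquad
  D_j=\frac{\beta f_j}{x_j}\chi_{\{x_j>0\}},\qquad
  d_j=\int_0^{\tau_j}D_j\,\dd t ,
\]
and we call $h_j$ the \emph{height} of $j$. For $t<\tau_j$ we have
\begin{equation}\label{eq:u}
  \dot u_j=-1+\tfrac12x_j^\beta f_j=-1+u_jD_j/b .
\end{equation}
Hence, for $s\le t$,
\begin{equation}\label{eq:persist}
  u_j(t)\ge u_j(s)-(t-s),\qquad x_j(t)\ge x_j(s)-C(t-s)^a .
\end{equation}
If $\tau_j<\infty$, solving the linear equation \eqref{eq:u} backwards
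from $\tau_j$ gives
\begin{equation}\label{eq:life}
  (\tau_j-t)\,e^{-d_j/b}\le u_j(t)\le\tau_j-t
  \qquad\text{for } t\le\tau_j .
\end{equation}
The next two lemmas are local versions of arguments in
\cite[Section 3]{HNV}.

\begin{lemma}[Extinction]\label{lem:ext}
There is $K=K(\beta)\ge1$ with the following property. If at time $s$ a
finite interval of indices has total mass $m$ and both adjacent
particles have size at least $Km$, then all particles of the interval
have vanished at time $s+m^{\beta+1}$.
\end{lemma}

\begin{proof}
For large $K$, \eqref{eq:persist} shows that both adjacent particles
have $g\le m^{-\beta}/2$ up to time $s+m^{\beta+1}$. While the mass of
the interval lies in $(0,m]$, its derivative is thus at most
$m^{-\beta}-2m^{-\beta}$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Consider a sequence of solutions whose index intervals exhaust $\Z$.
Suppose that their data converge pointwise to a positive sequence that
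is unbounded in both directions. Then a subsequence converges locally
uniformly to a solution on $\Z$, and the vanishing times converge to
those of the limit.
\end{lemma}

\begin{proof}
Fix $j$ and $T$, and choose $l<j<r$ whose limiting heights exceed $T+2$.
Then eventually $u_l,u_r\ge1$ on $[0,T]$. At a time $s\le T$ with
$s<\tau_j$, start from $\{j\}$ and keep adding an adjacent index as long
as there is one whose size is less than $K$ times the mass collected so
far. Each step multiplies the mass by at most $K+1$. If $x_j(s)$ is
small, the procedure therefore stops before it reaches $l$ or $r$, and
Lemma~\ref{lem:ext} applies. It follows that
\[
  c\min(1,\tau_j-s)\le u_j(s)\le\tau_j-s,\qquad c=c(\beta,r-l).
\]
So each $g_j$, and hence each $\dot x_j$, is bounded in $L^q(0,T)$ for
$1<q<1/b$. Along a subsequence all $x_j$ and $\tau_j$ converge, and the
displayed bounds identify the limit of $\tau_j$ as the new vanishing
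time. Vitali's theorem allows us to pass to the limit in the integrated
equation.
\end{proof}

\subsection{Main result}

Let the initial sizes be independent with common law $F$ on
$(0,\infty)$, and write $\bar F(y)=F((y,\infty))$. A random solution on
$\Z$ with such data is \emph{stationary} if its law is shift-invariant.
In this case we put $\cN(t)=\PP(x_0(t)>0)$.

If $F$ has unbounded support, then truncation and
Lemma~\ref{lem:compact} give a solution for almost all data. Stationary
solutions exist as well. Indeed, cut $\Z$ into isolated systems of
length $n$ with a uniformly distributed offset. The bounds in the last
proof show that the resulting laws are tight as $n\to\infty$. By
Skorokhod's representation and the lemma, every limit point is a
stationary solution.

We say that $\bar F$ \emph{varies regularly with index $-\alpha$} if
$\bar F(\lambda y)/\bar F(y)\to\lambda^{-\alpha}$ as $y\to\infty$ for
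all $\lambda>0$. For $0<\alpha<1$, Karamata's theorem
\cite[Section 1.6]{BGT} then gives
\begin{equation}\label{eq:karamata}
  \int_{(0,y]}z\,F(\dd z)\sim\frac{\alpha}{1-\alpha}\,y\bar F(y)
  \qquad\text{as } y\to\infty .
\end{equation}
For a living particle $j$ let
\[
  X_j(t)=t^{-a}\big(\dots,x_{\sigma_-(j)}(t),x_j(t),
  x_{\sigma_+(j)}(t),\dots\big)\in(0,\infty)^\Z
\]
be the rescaled sequence of living particles, with $j$ in position
zero. A \emph{test function} is a bounded Lipschitz function $\varphi$
of finitely many coordinates, and we consider the spatial averages
\[
  \cA_{N,t}(\varphi)=\frac1{(2N+1)\bar F(t^a)}
  \sum_{|j|\le N,\ x_j(t)>0}\varphi(X_j(t)).
\]

\begin{theorem}[Dynamic scaling]\label{thm:main}
For every $\beta>0$ there is $\alpha_*\in(0,1)$ such that the following
holds. For each $\alpha\in(0,\alpha_*)$ there are $c_\alpha>0$ and a
shift-invariant probability measure $\Pi_\alpha$ on $(0,\infty)^\Z$,
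with one-particle marginal $p_\alpha$, that have these properties.
\begin{enumerate}
\item Let $\bar F$ vary regularly with index $-\alpha$. For each test
  function $\varphi$ there are deterministic numbers $\eps(t)\to0$ such
  that, for each large $t$, almost surely every solution satisfies
  \[
    \limsup_{N\to\infty}\Big|\cA_{N,t}(\varphi)
    -c_\alpha\int\varphi\,\dd\Pi_\alpha\Big|\le\eps(t).
  \]
  For every stationary solution, $\cN(t)\sim c_\alpha\bar F(t^a)$ and
  the law of $X_0(t)$ given $x_0(t)>0$ converges weakly to $\Pi_\alpha$
  as $t\to\infty$.
\item We have $p_\alpha((R,\infty))\sim c_\alpha^{-1}R^{-\alpha}$ as
  $R\to\infty$. For an arbitrary law $F$ and any stationary solution,
  the law of $t^{-a}x_0(t)$ given $x_0(t)>0$ converges weakly to
  $p_\alpha$ if and only if $\bar F$ varies regularly with index
  $-\alpha$.
\item There is a random solution on $\Z$, starting at time $1$ and with
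  shift-invariant law, such that for every $t\ge1$ we have
  $\PP(x_0(t)>0)=t^{-a\alpha}$ and the law of $X_0(t)$ given $x_0(t)>0$
  equals $\Pi_\alpha$.
\item The measure $\Pi_\alpha$ is not a product measure.
\end{enumerate}
\end{theorem}

\subsection{Overview of the proof}

Fix a large $M$. Particles of height at least $Mt$ emit little mass up
to time $t$ and divide the lattice into blocks. In each block we discard
the particles of height at most $t/M$. As $t\to\infty$, the remaining
heights converge after rescaling to a finite sequence of Pareto
variables, whose law does not depend on $F$. We show that the isolated
system with these Pareto data predicts the state of the block at time
$t$ up to a negative power of $M$. Comparing two values of $M$ through
the same solution then shows that the predictions converge as
$M\to\infty$.

The errors made in this reduction are powers of $1/M$, so we must bound
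their amplification by a smaller power of $M$. The particle $j$
amplifies errors by at most $e^{C(1+d_j)}$. The product of these factors
over a whole block is much too large. But an error is damped whenever it
passes through a large particle, and so it can collect only some of the
factors. The best balance between gain and damping is measured by a
number $\cX$, and Proposition~\ref{pro:stab} bounds the total
amplification in terms of $e^{\cX}$. This estimate is deterministic and
holds for errors of any size.

Proposition~\ref{pro:moment} states that $\cX$ has an exponential moment
which is bounded independently of the number of scales. The $d_j$ depend
on the data in an unstable way, and we therefore use the vanishing times
as coordinates. Their density contains the factors $e^{-d_j}$, and the
comparison principle for the time-reversed equation allows us to
factorize it around the optimal set of particles. A sum of Peierls type
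remains, which converges for small $\alpha$.

\section{Complexity of random finite systems}\label{sec:complexity}

Consider an isolated system on $\{1,\dots,n\}$ with heights in $[1,U)$.
An \emph{$s$-run} is a maximal interval of indices with $h_j\le s$. For
$S\subset\{1,\dots,n\}$ let
\[
  L(S)=\int_1^U\#\{s\text{-runs that meet }S\}\,\frac{\dd s}s,
  \qquad \cC(S)=\sum_{j\in S}(1+d_j).
\]
With $\delta=a^2b^2/20$ and a constant $A\ge1+1/b$, which is chosen in
Section~\ref{sec:stability}, we define the \emph{complexity}
\begin{equation}\label{eq:X}
  \cX=\max_S\big(A\,\cC(S)-\delta L(S)\big)\ge0 .
\end{equation}

For $\gamma\in(0,1)$ let $P_n$ be the law of $n$ independent heights
with $\PP(h_j>s)=s^{-\gamma}$, $s\ge1$. Let $Q_U$ be the law of the
finite, possibly empty, sequence of such heights that precede the first
one of size at least $U$. Thus $n+1$ is geometric with mean $U^\gamma$,
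and
\begin{equation}\label{eq:Q}
  Q_U=U^{-\gamma}\sum_{n\ge0}P_n\big|_{\{\max h_j<U\}} .
\end{equation}

\begin{proposition}[Exponential moment]\label{pro:moment}
There is $\gamma_0=\gamma_0(\beta,A)>0$ such that
$\int e^{\cX/(2A)}\,\dd Q_U\le2$ for all $\gamma\le\gamma_0$ and $U>1$.
\end{proposition}

\subsection{Vanishing times as coordinates}

Constructing solutions backwards from prescribed vanishing times is the
method of \cite{E}. The use of Liouville's formula in these coordinates
follows \cite[Sections 4 and 5]{LP}, where the flux is linear.

\begin{lemma}\label{lem:coord}
For almost all $h\in(0,\infty)^n$ the vanishing times of the isolated
system are distinct. Every $\tau\in(0,\infty)^n$ with distinct entries
belongs to exactly one $h$. For it all $d_j$ are finite, and
\[
  \dd h=\exp\Big(-\sum_jd_j\Big)\dd\tau .
\]
\end{lemma}

\begin{proof}
Before the first vanishing, the vector field \eqref{eq:u} has divergence
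$\sum_jD_j\ge0$ in the variables $u$. Restrict to data of bounded total
mass. If the first vanishing occurs in $(t,t+\eta]$ and involves two
particles, then two coordinates of $u(t)$ are at most $\eta$. Since the
flow expands volume, such data have measure $O(\eta^2)$. We sum over
$O(1/\eta)$ time intervals and let $\eta\to0$. Hence for almost all data
a single particle $k$ vanishes first.

Near $\tau_k$ we may take $x_k$ as the independent variable:
\[
  \frac{\dd t}{\dd x_k}=\frac{x_k^\beta}{x_k^\beta f_k-2},\qquad
  \frac{\dd x_j}{\dd x_k}=\frac{x_k^\beta(f_j-2g_j)}{x_k^\beta f_k-2}
  \quad(j\ne k).
\]
The right hand sides are smooth functions of $x_k^\beta$ and
$(x_j)_{j\ne k}$. So any $\tau_k>0$ and any positive
$(u_j(\tau_k))_{j\ne k}$ determine a unique backward solution, which
depends on them in a $C^1$ manner. It extends to time zero, because
backwards in time the smallest size does not decrease and each $u_j$
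grows at most at unit rate. Apply Liouville's formula to the flux
through $\{u_k=\eta\}$ and let $\eta\to0$. Since $\dot u_k\to-1$, we get
\[
  \dd h=\exp\Big(-\int_0^{\tau_k}\sum_jD_j\,\dd t\Big)\,
  \dd\tau_k\prod_{j\ne k}\dd u_j(\tau_k).
\]
The integral is finite, as its singularities are of order
$(\tau_k-t)^{-a}$ and $(\tau_k-t)^{-b}$. The lemma follows by induction
on $n$.
\end{proof}

In particular, under $P_n$ the vanishing times have the density
\begin{equation}\label{eq:W}
  W_n(\tau)=\prod_{j=1}^n\gamma h_j^{-1-\gamma}
  \chi_{\{h_j\ge1\}}\,e^{-d_j}.
\end{equation}

\subsection{Structure of a maximizing set}

In this subsection the vanishing times are distinct and
$S=\{v_1<\dots<v_k\}$ is a non-empty maximizer in \eqref{eq:X}. We add
the fictitious indices $v_0=0$ and $v_{k+1}=n+1$, for which we put
$h=\tau=U$ and $g=0$. For $0\le i\le k$ let $B_i$ be the set of indices
strictly between $v_i$ and $v_{i+1}$. We call $v_i,v_{i+1}$ the
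\emph{ends} of $B_i$ and put $H_i=\min(h_{v_i},h_{v_{i+1}})$.

\begin{lemma}[Decoupling of the gaps]\label{lem:gap}
Let $B=B_i$ and $H=H_i$.
\begin{enumerate}
\item We have $\tau_j\le H/2$ for $j\in B$, and
  $\sum_{j\in B}x_j(0)\le CH^a$.
\item The isolated system $y$ on $B$ with vanishing times
  $(\tau_j)_{j\in B}$ satisfies $y_j\ge x_j$ at all times, and
  $\prod_{j\in B}y_j(0)/x_j(0)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $H$ is the height of an end that belongs to $S$. If the
largest height in $B$ were at least $H$, we could add its index to $S$
without changing $L$, contrary to maximality. So $h_j<H$ on $B$, and for
$s\ge H$ the set $B$ lies in an $s$-run that meets $S$.

We arrange $B$ in a binary tree. Its root is the particle that vanishes
last, and the intervals on either side of the root are arranged
recursively. Let $S_j$ consist of $j$ and its ancestors. If $v\in S_j$,
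then all indices from $j$ to $v$ have height at most $\tau_v$, so $v$
and $j$ lie in the same $s$-run for $s\ge\tau_v$. With \eqref{eq:life}
we find
\[
  L(S\cup S_j)-L(S)\le\log\frac H{h_j}
  +\sum_{v\in S_j}\log\frac{\tau_v}{h_v}
  \le\log\frac H{h_j}+\frac{\cC(S_j)}b .
\]
Maximality of $S$ and $A-\delta/b\ge1$ now yield
\begin{equation}\label{eq:path}
  \cC(S_j)\le\delta\log(H/h_j).
\end{equation}
The $m$-th generation of the tree has at most $2^{m-1}$ members, and for
them $\cC(S_j)\ge m$. Thus $h_j/H\le e^{-1/\delta}\le1/4$ and
\begin{equation}\label{eq:sum}
  \sum_{j\in B}(h_j/H)^{2\delta}\le\sum_{m\ge1}2^{m-1}e^{-2m}\le1 .
\end{equation}
Since $a\ge2\delta$, this proves the mass bound. Moreover,
$\tau_j\le h_j(H/h_j)^{\delta/b}\le(h_jH)^{1/2}\le H/2$. In particular,
the ends outlive $B$ and have $g\le CH^{-b}$ during its life.

For the second claim put $\psi_j=x_j^{-\beta}-y_j^{-\beta}$ for living
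$j\in B$, and $\psi=g\ge0$ at the two ends. Both systems have the same
living particles in $B$, and for these
\begin{equation}\label{eq:diff}
  \tfrac{\dd}{\dd t}(x_j-y_j)
  =\psi_{\sigma_-(j)}-2\psi_j+\psi_{\sigma_+(j)} .
\end{equation}
We have $x_j>y_j$ exactly if $\psi_j<0$, and the sum of the right hand
sides over these $j$ is non-negative. So $\sum_B(x_j-y_j)_+$ is
non-decreasing. As it is eventually zero, we obtain $y\ge x$ and
$\psi\ge0$.

The particle $j$ and its descendants form an interval, and the two
adjacent indices $l,r$ outlive $j$. Put
$\Psi_j=\sup_{t\le\tau_j}(\psi_l+\psi_r)$. We sum \eqref{eq:diff} over
the interval and integrate from $t$ to $\tau_j$ to get
\[
  y_j(t)-x_j(t)\le(\tau_j-t)\Psi_j\le e^{d_j/b}u_j(t)\Psi_j .
\]
Hence $\psi_j\le\beta x_j^{-\beta-1}(y_j-x_j)\le e^{d_j/b}\Psi_j$, and a
child $j'$ of $j$ has $\Psi_{j'}\le2e^{d_j/b}\Psi_j$. At the root,
$\Psi\le CH^{-b}$. Using \eqref{eq:path} we conclude that
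\[
  \frac{y_j(0)}{x_j(0)}-1\le C\Big(\frac{h_j}H\Big)^be^{\cC(S_j)/b}
  \le C\Big(\frac{h_j}H\Big)^{b-\delta/b}.
\]
Since $b-\delta/b\ge2\delta$, the claim follows from \eqref{eq:sum}.
\end{proof}

By \eqref{eq:life} we have $\log(\tau_v/h_v)\le d_v/b$. After summation
over $S$, the factor $1/b$ can be replaced by a small one.

\begin{lemma}\label{lem:theta}
The sum $\Theta=\sum_{v\in S}\log(\tau_v/h_v)$ satisfies
$0\le\Theta\le Ck+\frac16\sum_{v\in S}d_v$.
\end{lemma}

\begin{proof}
Let $\ell(t)=\frac b{18}t^a$ and differentiate
$\sum_{v\in S}\log(x_v+\ell)$, where the term $v$ is stopped at time
$\tau_v$. The exchange between two living neighbors $v,w\in S$
contributes
\[
  (g_w-g_v)\Big(\frac1{x_v+\ell}-\frac1{x_w+\ell}\Big)\le0 .
\]
By Lemma~\ref{lem:gap}, the set $B_i$ emits mass only to its ends, which
meanwhile have size at least $cH_i^a$. The emitted mass is its initial
mass plus what it receives, and so it is at most $CH_i^a$. All gaps
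together therefore contribute at most $C(k+1)$. Dropping the remaining
negative terms and integrating, we obtain
\[
  \Theta\le Ck+\sum_{v\in S}\int_0^{\tau_v}
  \frac{\ell}{x_v+\ell}\,\frac{\dd t}t .
\]
The integrals over $[0,h_v/2]$ and $[\tau_v/2,\tau_v]$ are bounded by
$C$. In between we use
$\ell/x_v\le\frac b{18}(t/u_v)^a\le\frac b{18}(1+t/u_v)$. By
\eqref{eq:u} and \eqref{eq:life},
\[
  \int_{h_v/2}^{\tau_v/2}\frac{\dd t}t\le\frac{d_v}b,\qquad
  \int_0^{\tau_v/2}\frac{\dd t}{u_v}
  \le\log\frac{h_v}{u_v(\tau_v/2)}+\frac{d_v}b\le1+\frac{2d_v}b ,
\]
which finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pro:moment}}

Consider those $\tau$ for which a given non-empty $S$ is a maximizer. By
Lemma~\ref{lem:gap}, replacing $x$ by $y$ on $B_i$ decreases every
$d_j$, increases every $h_j$, and changes the product of the heights by
a bounded factor. So the factors of \eqref{eq:W} with $j\in B_i$ have a
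product of at most $CW_{|B_i|}(\tau_{B_i})$, where $W_0=1$.

The number of $s$-runs that meet $S$ is at least half the number of
times that the sequence $h_{v_0},\dots,h_{v_{k+1}}$ crosses the level
$s$. Therefore
\[
  L(S)\ge\frac12\sum_{i=0}^k\Big|\log\frac{h_{v_{i+1}}}{h_{v_i}}\Big|
  \ge\frac V2-\Theta,\qquad
  V=\sum_{i=0}^k\Big|\log\frac{\tau_{v_{i+1}}}{\tau_{v_i}}\Big| .
\]
Also $\prod_Sh_v^{-1-\gamma}\le e^{2\Theta}\prod_S\tau_v^{-1-\gamma}$,
and $3\Theta-\frac12\sum_Sd_v\le Ck$ by Lemma~\ref{lem:theta}. We arrive
at
\[
  e^{\cX/(2A)}W_n(\tau)\le(C\gamma)^ke^{-\delta V/(4A)}
  \prod_{v\in S}\tau_v^{-1-\gamma}\prod_{i=0}^kW_{|B_i|}(\tau_{B_i}).
\]

Summing over $n$ and $S$ is the same as summing over $k$ and the lengths
of the $B_i$. All vanishing times in $B_i$ are at most
$\lambda_i=\min(\tau_{v_i},\tau_{v_{i+1}})\ge1$, and heights do not
exceed vanishing times. Integration over $\tau_{B_i}$ and summation over
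$|B_i|$ thus give at most
$\sum_{m\ge0}(1-\lambda_i^{-\gamma})^m=\lambda_i^\gamma$. Since
$\prod_i\lambda_i\le U\prod_S\tau_v$, these factors are cancelled by
$\prod_S\tau_v^{-\gamma}$ and the prefactor in \eqref{eq:Q}. Hence
\[
  \int_{\{\cX>0\}}e^{\cX/(2A)}\,\dd Q_U
  \le\sum_{k\ge1}(C\gamma)^k\int e^{-\delta V/(4A)}
  \prod_{i=1}^k\frac{\dd\tau_{v_i}}{\tau_{v_i}}
  \le\sum_{k\ge1}\Big(\frac{8AC\gamma}\delta\Big)^k,
\]
which is at most $1$ for small $\gamma$. \qed

\section{Stability}\label{sec:stability}

Let $x$ be an isolated system on $\{1,\dots,n\}$ with heights in $[1,U)$
and distinct vanishing times. A \emph{perturbation} of $x$ is any
solution $\tilde x$ in which $n+2$ particles are marked and labeled
$0,\dots,n+1$ from left to right, such that
\[
  \tilde h_0\ge U,\qquad\tilde h_{n+1}\ge U,\qquad
  \tilde h_j\ge h_j/2\quad\text{for }1\le j\le n .
\]
The unmarked particles between $0$ and $n+1$ are called \emph{extra}. In
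$x$ we give them size zero, and we regard $0$ and $n+1$ as particles of
infinite size with $g=0$. We write $\|\cdot\|$ for the $\ell^1$ norm
over all particles strictly between $0$ and $n+1$.

\begin{proposition}[Stability]\label{pro:stab}
There are $\kappa$, $A$ and $C$, depending only on $\beta$, such that
for $0<T\le\kappa U$ every perturbation satisfies
\[
  \sup_{t\le T}\|x(t)-\tilde x(t)\|\le C(n+1)(\zeta+\zeta^a)\,T^a,
\]
where $\zeta=T^{-a}U^\delta e^{\cX}\eps$ and
$\eps=\|x(0)-\tilde x(0)\|+TU^{-b}$.
\end{proposition}

The constant $\kappa\le1/20$ is fixed in the next two subsections.
Constants in front of a positive power of $\kappa$ do not depend on
$\kappa$. All estimates involving $\tilde x$ refer to times $t\le T$, at
which $\tilde u_0,\tilde u_{n+1}\ge U/2$.

\subsection{Tracked particles and junctions}

For $1\le v\le n$ put $\theta_v=\kappa h_v$. Let $s_v$ be the first time
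in $[\theta_v,\tau_v)$ at which both living neighbors of $v$ in $x$ have
$u\ge u_v/\kappa$. It exists because the vanishing times are distinct.
We denote these neighbors by $v^\pm$ and put
\[
  \rho_v=u_v(s_v),\qquad I_v=[s_v+\rho_v/4,\ s_v+5\rho_v].
\]
On $[s_v,s_v+5\rho_v]$ we have $u_{v^\pm}\ge\rho_v/(2\kappa)$. For small
$\kappa$ it follows that $-1\le\dot u_v\le-1/2$ on $[s_v,\tau_v)$, and
so $\rho_v\le\tau_v-s_v\le2\rho_v$.

We say that $v$ is \emph{tracked} before, and \emph{released} at, the
time
\[
  t_v=\min\Big(s_v+\tfrac12\rho_v,\
  \inf\{t\ge\theta_v:\tilde u_v(t)\notin(\tfrac12u_v(t),2u_v(t))\}\Big).
\]
The particles $0$ and $n+1$ are always tracked. Define
\[
  \lambda_v(t)=\max(1,\theta_v/t)^{1/2},\qquad
  R_v(t)=\begin{cases}
    \lambda_v(t)/h_v&\text{if }t<\theta_v,\\
    1/u_v(t)&\text{if }\theta_v\le t<t_v,\\
    0&\text{if }t\ge t_v .
  \end{cases}
\]
For $t\le\theta_v$ we have $u_v,\tilde u_v\ge h_v/4\ge t/(4\kappa)$.
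Together with the definition of $t_v$ this gives
\begin{align}
  1/\min(u_v,\tilde u_v)&\le4R_v/\lambda_v
  &&\text{while $v$ is tracked},\label{eq:R}\\
  \min(u_k,\tilde u_k)&\ge\rho_v/(16\kappa)
  &&\text{on $I_v$, while $k\in\{v^-,v^+\}$ is tracked}.\label{eq:nbr}
\end{align}
The second bound also holds for $k\in\{0,n+1\}$, since $t\le\kappa U$.

Next, let $\omega_v(t)=(\rho_v/|t-\tau_v|)^b\chi_{I_v}(t)$, and for
$1\le k\le n$ let $\Omega_k$ be the sum of $\omega_v$ over all $v$ with
$k\in\{v^-,v^+\}$. The \emph{activity} $\mu_k$ is the measure on
$[0,\tau_k]$ with density $D_k+(1+\Omega_k)R_k$ and an additional unit
atom at $t_k$.

\begin{lemma}\label{lem:activity}
The total mass of $\mu_k$ is at most $C(1+d_k)$.
\end{lemma}

\begin{proof}
The integrals of $R_k$ over $[0,\theta_k]$ and $[s_k,\infty)$ are at
most $1$. On $[\theta_k,s_k)$ some neighbor has $u<u_k/\kappa$, so that
$D_k\ge c\kappa^b/u_k$. Thus $\int R_k\le C(1+d_k)$.

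Now let $k\in\{v^-,v^+\}$ and $I_v'=[s_v,s_v+\rho_v/4)$. For $t'\in I_v'$
and $t\in I_v$ we have $u_k(t)\ge u_k(t')-5\rho_v\ge u_k(t')/2$, and
therefore $R_k(t)\le4R_k(t')$. Since $\int\omega_v\le C|I_v'|$, we get
$\int\omega_vR_k\le C\int_{I_v'}R_k$. On $I_v'$ the particle $v$ is a
living neighbor of $k$, so each time lies in at most two of these
intervals. Hence $\int\Omega_kR_k\le C\int R_k$.
\end{proof}

In both systems we give a position to each bond between consecutive
indices, including the extra ones. Initially it is the total mass
between the particle $0$ and the bond. It moves with velocity
$g_{\rm right}-g_{\rm left}$, evaluated at the nearest living particles
on either side. By \eqref{eq:main}, each size is then the difference of
two consecutive positions.

A \emph{junction} consists of the particles, possibly none, between two
consecutive tracked ones. We denote its total mass by $w$ and the mean
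position of its two outer bonds by $m$; for $\tilde x$ we write
$\tilde w$ and $\tilde m$. When $v$ is released, it merges with the two
adjacent junctions into a new one. Simultaneous releases are carried out
from left to right. The new junction is \emph{sharp, with particle $v$},
if $u_v/2<\tilde u_v<2u_v$ at time $t_v$ and both old junctions have
$w=\tilde w=0$. All other junctions, including the initial ones, are
\emph{rough}. The \emph{error} of a junction $J$ is
\[
  Y_J=\begin{cases}
    |m-\tilde m|+w+\tilde w&\text{if $J$ is rough},\\
    |m-\tilde m|+\rho_v^{-b}|u_v-\tilde u_v|
    &\text{if $J$ is sharp with particle $v$},
  \end{cases}
\]
and $Y_J^*(t)$ is its supremum from the creation of $J$ up to time $t$.

A sharp junction is created at $t_v=s_v+\rho_v/2$, so $\rho_v\le2T$. Its
tracked neighbors are $v^\pm$, and it has $w=x_v$ and
$\tilde w=\tilde x_v$. As long as it exists, \eqref{eq:nbr} shows for
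small $\kappa$ that $u_v$ and $\tilde u_v$ are at most $2\rho_v$ and
decrease at a rate in $[1/2,1]$ until they vanish. In particular,
$w+\tilde w>0$ is possible only for $t\in I_v$. We claim that
\begin{equation}\label{eq:sharp}
  |w-\tilde w|\le C\omega_vY_J^* .
\end{equation}
For $t<\tau_v$ this follows from
$|x_v-\tilde x_v|\le Cu_v^{-b}|u_v-\tilde u_v|$ and
$u_v\ge(\tau_v-t)/2$. If $t>\tau_v$ and $\tilde w(t)>0$, then
$t-\tau_v\le2\tilde u_v(\tau_v)$, and hence
$\tilde w(t)\le C\tilde u_v(\tau_v)^a
\le C(t-\tau_v)^{-b}\rho_v^bY_J(\tau_v)$.

\subsection{Local error estimates}

\begin{lemma}[Growth between releases]\label{lem:growth}
For a tracked neighbor $k\in\{1,\dots,n\}$ of the junction $J$, let
$J_k$ be the junction on the other side of $k$. Then almost everywhere
\[
  \dot Y_J\le CU^{-b}+CY_J\sum_{v\in J}D_v
  +C\sum_k\frac{(1+\Omega_k)R_k}{\lambda_k}\big(Y_J^*+Y_{J_k}^*\big),
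\]
where the last sum runs over these neighbors.
\end{lemma}

\begin{proof}
By \eqref{eq:sharp} we have
$|x_k-\tilde x_k|\le C(1+\Omega_k)(Y_J^*+Y_{J_k}^*)$. So by \eqref{eq:R}
the difference $|g_k-\tilde g_k|$ is bounded by the $k$-th term of the
claim. For $k\in\{0,n+1\}$ it is at most $CU^{-b}$. Let $l,r$ be the two
tracked neighbors of $J$.

\emph{Case 1: $J$ is rough.} If $w=0$, then $\dot m=g_r-g_l$. If $w>0$,
let $g',g''\ge w^{-\beta}$ belong to the first and the last living
particle of $J$. Then $\dot w=g_l+g_r-g'-g''$ and
$2\dot m=g'-g_l+g_r-g''$, so that
\[
  |\dot m-(g_r-g_l)|+\dot w
  \le\sum_{k=l,r}\big(\tfrac32g_k-\tfrac12w^{-\beta}\big).
\]
The $k$-th term is positive only if $w\ge3^{-1/\beta}x_k$, and then it
is at most $Cw/u_k$. The same holds for $\tilde x$, where the terms with
$k\in\{0,n+1\}$ are at most $CU^{-b}$. Now use \eqref{eq:R} and
$w+\tilde w\le Y_J$.

\emph{Case 2: $J$ is sharp with particle $v$.} Here $\dot m$ equals
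$(g_r-g_l)/2$ while $v$ is alive and $g_r-g_l$ afterwards. If $v$ has
vanished in both systems, the claim is immediate. If it is alive in
both, we use in addition that \eqref{eq:u} and
$|x_v^\beta-\tilde x_v^\beta|\le x_v^\beta|u_v-\tilde u_v|/u_v$ give
\[
  \tfrac{\dd}{\dd t}|u_v-\tilde u_v|
  \le b^{-1}D_v|u_v-\tilde u_v|
  +C\rho_v^b\big(|g_l-\tilde g_l|+|g_r-\tilde g_r|\big).
\]
If it is alive in exactly one system, then $|u_v-\tilde u_v|$ decreases
at a rate of at least $1/2$, while the speeds of $m$ and $\tilde m$ are
at most $C\kappa^b\rho_v^{-b}$ by \eqref{eq:nbr}. So $\dot Y_J\le0$ for
small $\kappa$.
\end{proof}

\begin{lemma}[Growth at a release]\label{lem:release}
If the release of $v$ merges $J$ and $J'$, then the error of the new
junction is at most $CZ$, where $Z=Y_J^*(t_v)+Y_{J'}^*(t_v)$.
\end{lemma}

\begin{proof}
If the new junction is sharp, then $|x_v-\tilde x_v|\le Z$ and
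$|u_v-\tilde u_v|\le C\rho_v^bZ$, which proves the claim. Suppose that
it is rough. If an old junction is sharp with particle $k$ and has
$w+\tilde w>0$, then
\begin{equation}\label{eq:old}
  t_v\in I_k,\qquad v\in\{k^-,k^+\},\qquad
  u_v(t_v)\ge\rho_k/(2\kappa),
\end{equation}
and thus $w+\tilde w\le C\kappa^ax_v$. In all cases, the masses of the
old junctions and $|x_v-\tilde x_v|$ are therefore at most
$Z+C\kappa^ax_v$. So it suffices to show that $x_v(t_v)\le CZ$.

If $\tilde u_v\notin(u_v/2,2u_v)$ at time $t_v$, then
$|x_v-\tilde x_v|\ge(1-2^{-a})x_v$, and we are done for small $\kappa$.
Otherwise $t_v=s_v+\rho_v/2$, and one old junction, say the left one
$J$, has $w+\tilde w>0$.

This junction is rough. Indeed, \eqref{eq:old} would imply
$s_v\le s_k+5\rho_k-\rho_k/(4\kappa)\le s_k\le t_v$. At time $s_k$ the
particle $k$ is a smaller living neighbor of $v$, whereas both neighbors
of $v$ are larger on $[s_v,\tau_v)$.

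If $w>0$, then $J$ contains $v^-$, and $x_v\le x_{v^-}\le Z$. If $w=0$,
then $v^-$ is the left tracked neighbor of $J$. The marked particles of
$J$ have vanished in $x$ by time $s_v$ and were released earlier, so $J$
has existed throughout $[s_v,t_v]$. At time $s_v+\rho_v/4$ we have
$\tilde w\le Z$ and $\tilde u_v,\tilde u_{v^-}\ge\rho_v/4$. If
$Z\le c\rho_v^a$ with $c$ small, then Lemma~\ref{lem:ext} gives
$\tilde w(t_v)=0$, a contradiction. Hence $x_v\le C\rho_v^a\le CZ$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:stab}}

\emph{Step 1: A supersolution.} We form a tree from the segments
$\{e\}\times[1,U]$, $e=0,\dots,n$, by identifying $(k-1,s)$ with $(k,s)$
for $s\ge h_k$. Length is measured by $\dd s/s$. A \emph{subtree}
$\Sigma$ is a finite union of segments $\{e\}\times[s,U]$, and
$|\Sigma|$ is its length. Observe that $L(S)$ is the length of
$\bigcup_{k\in S}\{k\}\times[h_k,U]$.

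Put $s(t)=\max(1,t/\kappa)$. Every released particle has $h_k\le s(t)$.
So for a junction $J$ between $l$ and $r$, the points $(e,s(t))$ with
$l\le e<r$ coincide, and we call this point $q_J(t)$. For $1\le k\le n$
let $q_k(t)=(k,\max(h_k,s(t)))$. With a large constant $\Gamma$ we
define
\begin{align*}
  G(\Sigma,t)&=\Gamma\sum_{k=1}^n
  \mu_k\big(\{t'\le t:q_k(t')\in\Sigma\}\big)-\delta|\Sigma|,\\
  E_J(t)&=\Gamma(\eps+tU^{-b})\,U^\delta
  \sup_{\Sigma\ni q_J(t)}e^{G(\Sigma,t)} .
\end{align*}
Taking for $\Sigma$ a single segment shows that $U^\delta\sup e^G\ge1$.

A subtree that contains $q_{J_k}(t)$ contains $q_k(t)$, and it can be
extended to $q_J(t)$ by adding a length of at most $2\log\lambda_k(t)$.
Therefore
\begin{equation}\label{eq:E1}
  E_{J_k}\le\lambda_kE_J .
\end{equation}
Suppose next that $q_J(t)\in\Sigma$, and let $J'$ be the junction of
which $J$ is a part at a time $t'\ge t$. Then $\Sigma$ contains
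$q_{J'}(t')$, and also $q_k(t')$ for every $k$ inside or adjacent to
$J'$. Consequently, between releases we have the inequality of measures
\begin{equation}\label{eq:E2}
  \dd E_J\ge\Gamma U^{-b}\,\dd t+\Gamma E_J\sum_k\dd\mu_k,
\end{equation}
where $k\in\{1,\dots,n\}$ runs over the particles inside or adjacent to
$J$. Moreover, if a junction is formed by $i$ simultaneous releases,
then the atoms of the activities make its value of $E$ at least
$e^{\Gamma i}$ times the previous value for each of its parts.

\emph{Step 2: Comparison.} We claim that $Y_J\le E_J$ for large
$\Gamma$. This holds initially, as $Y_J(0)\le2\eps$. Assume that it
holds up to $t_0$, which is zero or a release time. Let $\Xi$ be the
larger of $1$ and the supremum of all ratios $Y_J/E_J$ before the next
release. Since $E_J$ is non-decreasing, $Y_J^*\le\Xi E_J$. Then
Lemma~\ref{lem:growth}, \eqref{eq:E1} and \eqref{eq:E2} give
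\[
  Y_J(t)\le E_J(t_0)+\frac{C\,\Xi}\Gamma\big(E_J(t)-E_J(t_0)\big).
\]
For $\Gamma\ge2C$ we infer that $\Xi\le\max(1,\Xi/2)$, that is, $\Xi=1$.
By Lemma~\ref{lem:release} and the end of Step 1, the inequality also
survives the next release if $\Gamma$ is large.

\emph{Step 3: Bound by the complexity.} Given $\Sigma$ and $t$, let $S$
be the set of those $k$ that contribute to $G(\Sigma,t)$. For each of
them $\Sigma$ contains a point $(k,s)$ with $s\le\tau_k/\kappa$. By
\eqref{eq:life},
\[
  L(S)\le|\Sigma|+\sum_{k\in S}\log\frac{\tau_k}{\kappa h_k}
  \le|\Sigma|+C\,\cC(S).
\]
Lemma~\ref{lem:activity} now yields
$G(\Sigma,t)\le A\,\cC(S)-\delta L(S)\le\cX$ for a sufficiently large
$A=A(\beta)$, which we fix. Thus $Y_J\le C\zeta T^a$ for all junctions.

A rough junction contributes at most $Y_J$ to $\|x-\tilde x\|$, and a
sharp one at most $C(\rho_v^bY_J)^a\le C\zeta^aT^a$. The contribution of
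a tracked particle is bounded by the errors and the contributions of its
two junctions. There are at most $n+1$ junctions, and the proposition
follows. \qed

\section{Self-similarity}\label{sec:selfsim}

From now on $\gamma=a\alpha$ and $\vartheta=\delta/(2A)\le\delta/4$. We
choose $\alpha_*$ such that $\alpha<\alpha_*$ implies
\begin{equation}\label{eq:alpha}
  \alpha\le\frac1{272K^2},\qquad\gamma\le\gamma_0,\qquad
  \gamma\le\frac\vartheta4 .
\end{equation}

\subsection{Small particles and typical blocks}

\begin{lemma}[Small particles rarely survive]\label{lem:small}
Let $\bar F$ vary regularly with index $-\alpha$. There are
shift-equivariant measurable functions $\hat\tau_j$ of the initial data
such that $\tau_j\le\hat\tau_j$ for every solution and, for $M\ge1$,
\[
  \limsup_{t\to\infty}
  \frac{\PP(\hat\tau_0>t,\ h_0\le t/M)}{\bar F(t^a)}\le CM^{-a/2}.
\]
\end{lemma}

\begin{proof}
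Let $y_i=(8K)^iy_0$ for $i\ge0$, with $y_0$ large depending on $F$. We
say that scale $i$ is \emph{hit on the right} if some partial sum
$x_1(0)+\dots+x_m(0)$ lies in $(y_i,4Ky_i]$, and similarly on the left.
If $x_0(0)\le y_i$ and scale $i$ is hit on neither side, then $0$ lies
in an interval of mass at most $3y_i$ whose adjacent particles exceed
$3Ky_i$. Lemma~\ref{lem:ext} gives $\tau_0\le(3y_i)^{\beta+1}$. Let
$\hat\tau_0$ be the smallest of these bounds.

A sequence of partial sums that starts from at most $y_i/2$ can hit
scale $i$ only if the steps before the first step larger than $4Ky_i$
add up to at least $y_i/2$. By \eqref{eq:karamata}, their expected sum
is asymptotic to $4Ky_i\alpha/(1-\alpha)$. So this event has probability
at most $17K\alpha$. Since $4Ky_{i-1}=y_i/2$, the strong Markov property
shows that $m$ prescribed scales are hit on a given side with
probability at most $(17K\alpha)^m$. The probability that each of $m$
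prescribed scales is hit on some side is thus at most
$(34K\alpha)^m\le(8K)^{-m}$. It follows that
\[
  \PP(\hat\tau_0>t\mid x_0(0))\le C(x_0(0)+y_0)\,t^{-a}.
\]
We integrate over $\{h_0\le t/M\}$ and use \eqref{eq:karamata} and
$t^{-a}=o(\bar F(t^a))$. This gives the bound $CM^{-a(1-\alpha)}$.
\end{proof}

\begin{lemma}[Typical blocks]\label{lem:typical}
Let $M$ be large, $T=M$ and $U=M^2$. There is a set $\cG_M$ of isolated
systems with $Q_U(\cG_M)\ge1-CM^{-\vartheta}$ such that each
$x\in\cG_M$ has the following properties.
\begin{enumerate}
\item We have $n+1\le M^\delta$, and the particles alive at time $T$
  have size at least $M^{-4\delta}T^a$.
\item If $\tilde x$ is a perturbation with
  $\|x(0)-\tilde x(0)\|\le M^{a/2}$, then at time $T$ both systems have
  the same living particles between $0$ and $n+1$, and
  $\|x(T)-\tilde x(T)\|\le CM^{-6\delta}T^a$.
\end{enumerate}
\end{lemma}

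\begin{proof}
Let $I=[T(1-M^{-\delta}),T(1+M^{-\delta})]$. We define $\cG_M$ by
requiring that $n+1\le M^\delta$, that $\cX\le\delta\log M$, and that
the vanishing times are distinct and lie outside $I$. By Markov's
inequality and Proposition~\ref{pro:moment}, the first two conditions
fail with probability at most $M^{2\gamma-\delta}+2M^{-\vartheta}$.

Multiplying all heights by $\lambda\in[1,1+1/n]$ multiplies the
vanishing times by $\lambda$, and the image of $P_n$ has density at most
$\lambda^{\gamma n}\le e$ with respect to $P_n$. Hence
\[
  P_n(\tau_j\in I,\ \max h<U)\le e\,P_n(\tau_j\in\lambda I,\ \max h<2U).
\]
The average of the right hand side over $\lambda$ is at most
$CnM^{-\delta}(1-(2U)^{-\gamma})^n$. Summing over $j$ and $n$ in
\eqref{eq:Q}, we see that the last condition fails with probability at
most $CM^{4\gamma-\delta}$. This proves the bound on $Q_U(\cG_M)$.

Let $x\in\cG_M$. The choice $S=\{j\}$ in \eqref{eq:X} gives
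$d_j/b\le Ad_j\le3\delta\log M$. By \eqref{eq:life}, a particle with
$\tau_j>T$ thus has $u_j\ge M^{-4\delta}T$ on $[0,T]$, which implies the
first property. In Proposition~\ref{pro:stab} we have
$\zeta\le M^{3\delta}(M^{-a/2}+M^{-b})\le2M^{3\delta-ab/2}\le1$. Since
$a^2b/2\ge10\delta$, it follows that
\[
  \sup_{t\le T}\|x(t)-\tilde x(t)\|\le CM^{4\delta-a^2b/2}T^a
  \le CM^{-6\delta}T^a .
\]
In particular, the survivors of $x$ are alive in $\tilde x$ at time $T$.
At time $T(1-M^{-\delta})$ all other particles have vanished in $x$. In
$\tilde x$ they then form intervals of mass at most $CM^{-6\delta}T^a$
between particles of size at least $\frac12M^{-4\delta}T^a$. By
Lemma~\ref{lem:ext} they vanish before time $T$.
\end{proof}

The last lemma relates the tail at time $t$ to the initial tail. It
holds for any law $F$.

\begin{lemma}[Transport of tails]\label{lem:tail}
Let $x$ be a stationary solution such that $\cN>0$ and
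$\liminf_{t\to\infty}\cN(2t)/\cN(t)>2^{-a}$. Then there is $C_1$,
depending on the solution, such that for all large $t$, all $R>0$ and
all $\eta\in(0,1)$,
\[
  \bar F\big((R+C)t^a\big)\le\PP\big(x_0(t)>Rt^a\big)
  \le\bar F\big((1-\eta)Rt^a\big)+\frac{C_1\cN(t)}{\eta R}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:persist}. For the second one
put $\Delta=x_0(2s)-x_0(s)$, so that $\EE\Delta_-\le Cs^a\cN(s)$.
Consider the shift-invariant event that some particle is alive at time
$2s$. Outside it, $\Delta\le0$. On it, almost surely there are living
particles arbitrarily far in both directions. So the displacements of
the bonds during $[s,2s]$ are finite, and $\Delta$ is the difference of
two consecutive terms of a stationary sequence. As $\Delta$ is bounded
below, the ergodic theorem shows that it has mean zero on this event.
Hence $\EE\Delta_+\le Cs^a\cN(s)$.

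By assumption, $s^a\cN(s)$ eventually grows geometrically along dyadic
sequences. Summing over $s=t/2,t/4,\dots$, we find
$\EE(x_0(t)-x_0(0))_+\le C_1t^a\cN(t)$ for large $t$. Markov's
inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: Blocks.} Let $\bar F$ vary regularly with index $-\alpha$,
fix a large $M$, and let $T=M$ and $U=M^2$. For a solution $x$ and large
$t$ put $\tilde x(s)=(M/t)^ax(ts/M)$. Then $\tilde h_j=Mh_j/t$ and
$T^{-a}\tilde x(T)=t^{-a}x(t)$. We call $j$ a \emph{wall} if
$\tilde h_j\ge U$, \emph{marked} if $1<\tilde h_j<U$, and \emph{extra}
otherwise. The density of walls is
\begin{equation}\label{eq:walls}
  \PP(h_0\ge Mt)\sim c_0M^{-\gamma}\bar F(t^a),\qquad
  c_0=(2\beta+2)^{-\gamma}.
\end{equation}
Apart from the one at the origin, the blocks between consecutive walls
have independent and identically distributed data.

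As $t\to\infty$, the sequence of marked heights in a block converges in
law to $Q_U$. By \eqref{eq:karamata}, the expected rescaled mass of its
extra particles is eventually at most $CM^{2\gamma}$. On an enlarged
probability space we attach to each block, independently, a \emph{model
system} with law $Q_U$. We choose the coupling such that, with
probability tending to one, the block is a perturbation of its model and
the marked sizes differ by at most $1$ in $\ell^1$. We call the block
\emph{good} if it is such a perturbation, its model lies in $\cG_M$, and
the total initial distance is at most $M^{a/2}$. Otherwise it is
\emph{bad}. For large $t$, a block is bad with probability at most
$CM^{-\vartheta}+CM^{2\gamma-a/2}\le CM^{-\vartheta}$.

\emph{Step 2: Averages.} The numbers of marked particles in a block and
in its model are geometric, with second moments at most $CM^{4\gamma}$.
By the Cauchy--Schwarz inequality and \eqref{eq:alpha}, their
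expectations on the event that the block is bad are at most
$CM^{2\gamma-\vartheta/2}\le C$. Call a particle \emph{exceptional} if
it is a wall, a marked particle of a bad block, or an extra particle
with $\hat\tau_j>t$. This notion does not depend on the choice of
solution. By \eqref{eq:walls}, Lemma~\ref{lem:small} and the ergodic
theorem, for large $t$ almost surely
\begin{equation}\label{eq:exc}
  \text{the density of exceptional particles is at most }
  CM^{-\gamma}\bar F(t^a).
\end{equation}
All other particles alive at time $t$ lie in good blocks.

For a test function $\varphi$ of the coordinates $-k,\dots,k$ put
\[
  \nu_M(\varphi)=c_0M^{-\gamma}\int\sum_j\varphi(X_j(T))\,\dd Q_U ,
\]
where $j$ runs over those survivors of the model at time $T$ that have
at least $k$ survivors on each side. Let $\|\varphi\|_{BL}$ be the
bounded Lipschitz norm. We claim that for $t\ge t(M)$, almost surely
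every solution satisfies
\begin{equation}\label{eq:approx}
  \limsup_{N\to\infty}|\cA_{N,t}(\varphi)-\nu_M(\varphi)|
  \le C(k+1)\|\varphi\|_{BL}M^{-\gamma}.
\end{equation}
Indeed, the exceptional particles, the models of bad blocks and the $2k$
outermost survivors of each good block contribute no more than the right
hand side. For all other survivors, Lemma~\ref{lem:typical} allows us to
replace the solution by the model. The total cost is at most
$C\|\varphi\|_{BL}M^{-\gamma}M^{2\gamma}M^{-6\delta}$. The law of large
numbers for the models and \eqref{eq:walls} then give \eqref{eq:approx}.

\emph{Step 3: The limit.} Solutions exist, so we may apply
\eqref{eq:approx} with two values of $M$ and the same $t$. This shows
that the finite measures $\nu_M$ on $[0,\infty)^{2k+1}$ are Cauchy in
the bounded Lipschitz metric as $M\to\infty$. Their limit $\nu$ depends
only on $\alpha$, $\beta$ and $k$. By \eqref{eq:approx},
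$\limsup_N|\cA_{N,t}(\varphi)-\nu(\varphi)|$ is bounded by a
deterministic $\eps(t)\to0$.

It follows that the limits for different $k$ are consistent. They are
also shift-invariant, since shifting $\varphi$ changes the sum in
$\cA_{N,t}$ by at most $2\sup|\varphi|$. Their mass $c_\alpha$ is at
least $c_0$, because all particles with $h_j>t$ survive. We have thus
obtained a measure $c_\alpha\Pi_\alpha$ on $[0,\infty)^\Z$.

A survivor in a good block has rescaled size at least
$\frac12M^{-4\delta}$. Among the next $M^\delta$ living particles there
is a wall, whose rescaled size is at least $(M-1)^a$. Hence
\eqref{eq:exc} implies
\[
  \Pi_\alpha\big(z_0<\tfrac12M^{-4\delta}\big)
  +\Pi_\alpha\Big(\max_{0\le i\le M^\delta}z_i<(M-1)^a\Big)
  \le CM^{-\gamma}.
\]
So $\Pi_\alpha$-almost every sequence $z$ is positive and, by
shift-invariance, unbounded in both directions. For a stationary
solution,
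$\EE\cA_{N,t}(\varphi)=\EE[\varphi(X_0(t));x_0(t)>0]/\bar F(t^a)$ for
all $N$. Fatou's lemma completes the proof of the first part.

\emph{Step 4: Domain of attraction.} Write
$\bar p(R)=p_\alpha((R,\infty))$, and let $R$ run through points of
continuity. For regularly varying data, $\cN(2t)/\cN(t)\to2^{-\gamma}$.
So Lemma~\ref{lem:tail} gives
\[
  (R+C)^{-\alpha}\le c_\alpha\bar p(R)
  \le((1-\eta)R)^{-\alpha}+c_\alpha C_1/(\eta R).
\]
Since $\alpha<1$, we obtain $c_\alpha\bar p(R)\sim R^{-\alpha}$.

Conversely, let $F$ be arbitrary and suppose that the rescaled size
distribution of a stationary solution converges to $p_\alpha$. By
\eqref{eq:persist}, $x_0(t)>Rt^a$ implies $x_0(2t)>(R-C)t^a$. Hence
\[
  \liminf_{t\to\infty}\frac{\cN(2t)}{\cN(t)}
  \ge\lim_{R\to\infty}\frac{\bar p(R)}{\bar p(2^{-a}(R-C))}
  =2^{-\gamma}>2^{-a}.
\]
Lemma~\ref{lem:tail} now shows that the lower and upper limits
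$\Phi_-(R)$ and $\Phi_+(R)$ of $\bar F(Rt^a)/\cN(t)$ as $t\to\infty$ are
both asymptotic to $c_\alpha^{-1}R^{-\alpha}$ as $R\to\infty$. All limit
points of $\bar F(\lambda y)/\bar F(y)$ lie between
$\Phi_-(\lambda R)/\Phi_+(R)$ and $\Phi_+(\lambda R)/\Phi_-(R)$. Letting
$R\to\infty$ proves regular variation with index $-\alpha$.

\emph{Step 5: The self-similar solution.} Take a stationary solution
with regularly varying data and condition on $x_0(t)>0$. Enumerate the
particles alive at time $t$ as $(j_i)_{i\in\Z}$ with $j_0=0$, and put
$y^t_i(s)=t^{-a}x_{j_i}(ts)$ for $s\ge1$. This is a solution with
shift-invariant law, and the law of $y^t(1)$ converges to $\Pi_\alpha$.
By Step 3, Lemma~\ref{lem:compact} and Skorokhod's representation, we
may assume that along a subsequence $y^t$ and its vanishing times
converge almost surely to those of a solution $y$.

We have $\PP(y_0^t(s)>0)=\cN(ts)/\cN(t)\to s^{-\gamma}$. So the
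vanishing times of $y$ have the continuous tail $s^{-\gamma}$, and at a
fixed time $s$ the sequence of living particles of $y^t$ converges
almost surely to that of $y$. Given $y^t_0(s)>0$, its rescaled law is
the conditional law of $X_0(ts)$, which tends to $\Pi_\alpha$. This
proves the third part.

\emph{Step 6: Correlations.} Suppose that
$\Pi_\alpha=p^{\otimes\Z}$ with $p=p_\alpha$, and let
$z(s)=s^{-a}y(s)$. The living particles satisfy
$s\dot z_j=f_j-2g_j-az_j$, where $f$ and $g$ are evaluated at $z$.
Choose a non-increasing $\xi\in C^1([0,\infty))$ that equals $1$ near
zero, has compact support, and satisfies $\int\xi'\,\dd p<0$. Then
$\int\xi\,\dd p<1$. Integrating the derivative of $\xi(z_0)$ shows that
$\EE\int_1^2|\xi'(z_0)|f_0\,\dd s<\infty$. By independence,
$g(z)=z^{-\beta}$ is therefore $p$-integrable.

For $\phi\in C^1_c(0,\infty)$ with $\int\phi\,\dd p=0$ consider
\[
  Z(s)=\phi(z_0)\sum_{m\ge1}\xi(z_1)\cdots\xi(z_{m-1})\,\phi(z_m).
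\]
On $[1,2]$ only finitely many terms are non-zero, so $Z$ is absolutely
continuous. It does not change if vanished particles are omitted, and
hence $\EE Z(s)=0$. Each term of $s\dot Z$ arises by differentiating one
factor and multiplying by a function of that particle or of one living
neighbor. These terms are absolutely summable in expectation. By
independence, a term has mean zero unless it affects both factors
$\phi$, which requires their particles to be living neighbors. We
conclude that
\[
  \int\phi'\,\dd p\cdot\int g\phi\,\dd p=0
  \qquad\text{whenever}\qquad\int\phi\,\dd p=0 .
\]
If the product of two linear functionals vanishes on a vector space,
then one of them does. So one of the two is a multiple of
$\int\phi\,\dd p$ on $C_c^1(0,\infty)$. This means that $p$ is an
exponential law or a point mass, and both contradict the tail found in
Step 4. \qed

\end{document}
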